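\documentclass[12pt]{amsart}

\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\sd}{{s(\cdot)}}
\newcommand{\Pp}{\mathcal P}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of necessary conditions for fractional operators]
{A short proof of the necessary conditions for fractional operators on
variable Lebesgue spaces}
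\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $0\le\alpha<n$ and $1/\pp-1/\qq=\alpha/n$. Cruz-Uribe and Roberts showed
that $p_->1$ if the fractional maximal operator maps $L^\pp$ to $L^\qq$, and
that $1<p_-\le p_+<n/\alpha$ if a non-degenerate fractional singular integral
does. We give a short proof of both theorems that uses only H\"older's
inequality, duality and the Lebesgue density theorem. One application of
H\"older's inequality on an annulus shows that shrinking a ball by a fixed
factor halves the $L^\cpp$ norm of its characteristic function, and this
forces $\cpp$ to be bounded. The argument also gives a bound of optimal order
for $p_-$ in terms of the norm of the maximal operator, and it shows that for
singular integrals the weak type inequality already implies $p_+<n/\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

The variable Lebesgue space $L^\pp(\rn)$ is obtained by letting the exponent
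in the definition of $L^p(\rn)$ depend on the point; see \cite{CUF} for the
theory and its history. A basic question about these spaces is what the
boundedness of a classical operator says about the exponent. We consider it
for the fractional maximal operator $M_\alpha$ and for fractional
Calder\'on--Zygmund operators (CZOs) $T_\alpha$, $0\le\alpha<n$, which are
defined in Section~\ref{sec:prelim}.

For constant exponents related by $1/p-1/q=\alpha/n$, the operator $M_\alpha$
maps $L^p$ to $L^q$ exactly when $1<p\le n/\alpha$, and the Riesz potential
does so exactly when $1<p<n/\alpha$. To describe the variable case, let
$\Pp(\rn)$ be the class of measurable functions $\pp:\rn\to[1,\infty]$, and let
$p_-$ and $p_+$ be the essential infimum and supremum of $\pp$. Throughout the
paper $0\le\alpha<n$, $\pp\in\Pp(\rn)$, $p_+\le n/\alpha$ (where
$n/0=\infty$), and $\qq$ is given by
\begin{equation}\label{eq:q}
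  \frac1{p(x)}-\frac1{q(x)}=\frac\alpha n .
\end{equation}
No regularity of $\pp$ is assumed.

Sufficient conditions for $M_\alpha:L^\pp\to L^\qq$ were given by Capone,
Cruz-Uribe and Fiorenza \cite{CCF} and, recently, by Gon\c{c}alves and Oikari
\cite{GO}. In the other direction, the necessity of $p_->1$ for $\alpha=0$ was
proved by Cruz-Uribe, Fiorenza and Neugebauer \cite[Theorem~1.7]{CFN} for upper
semicontinuous exponents, and by Diening, Harjulehto, H\"ast\"o, Mizuta and
Shimomura \cite[Theorem~6.3]{DHHMS} in general. For spaces of homogeneous type
see Karlovych and Shalukhina \cite{KS} and Shalukhina \cite{Sh}. The usual
argument produces functions with $M_0f_k\ge C_kf_k$ pointwise and
$C_k\to\infty$, so it depends on having the same norm on both sides of the
inequality. The case $\alpha>0$ was settled by Cruz-Uribe and Roberts
\cite[Theorems~1.1 and~1.3]{CR}. Our purpose is to give a short proof of their
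two theorems. In each statement below, the last sentence is an addition that
comes from the new proof.

\begin{theorem}\label{thm:M}
If $M_\alpha:L^\pp(\rn)\to L^\qq(\rn)$, then $p_->1$. In fact,
\begin{equation}\label{eq:quant}
 (p_-)'\le C(n,\alpha)\,\|M_\alpha\|_{L^\pp\to L^\qq}^{\frac n{n-\alpha}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:T}
Let $T_\alpha$ be a fractional CZO whose kernel is non-degenerate. If
$T_\alpha:L^\pp(\rn)\to L^\qq(\rn)$, then $1<p_-\le p_+<n/\alpha$. For the
inequality $p_+<n/\alpha$ it is enough to assume that
$T_\alpha:L^\pp(\rn)\to L^{\qq,\infty}(\rn)$.
\end{theorem}

The remaining two theorems of \cite{CR} concern a fractional version of a
condition of Kopaliani \cite{Kop}. As in \cite[Definition~3.1]{CR}, we write
$\pp\in K_0^\alpha(\rn)$ if
\[
  \sup_Q|Q|^{\frac\alpha n-1}\|\chi_Q\|_\cpp\|\chi_Q\|_\qq<\infty,
\]
where $Q$ runs over all cubes.

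\begin{theorem}\label{thm:MK}
If $M_\alpha:L^\pp(\rn)\to L^{\qq,\infty}(\rn)$, then
$\pp\in K_0^\alpha(\rn)$.
\end{theorem}

\begin{theorem}\label{thm:TK}
Let $T_\alpha$ be a fractional CZO whose kernel is non-degenerate. If
$T_\alpha:L^\pp(\rn)\to L^{\qq,\infty}(\rn)$, then $\pp\in K_0^\alpha(\rn)$.
\end{theorem}

We include the proofs of Theorems~\ref{thm:MK} and~\ref{thm:TK} for
completeness. They are the standard testing arguments, essentially as in
\cite{CR}, and we do not use them to prove Theorems~\ref{thm:M}
and~\ref{thm:T}.

\medskip

The proof of $p_->1$ in \cite{CR}, the only earlier one we know for
$\alpha>0$, has several stages. The $K_0^\alpha$ condition is extended to large
subsets of cubes, and the norms of their characteristic functions are expressed
through harmonic means of the exponent. A cube that minimizes a harmonic mean
is then selected, a chain of pairs of cubes is built from it, and a modular is
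estimated along the chain. The bound for $p_+$ is obtained by repeating this
for the adjoint operator. We replace all of these steps by the inequality
\begin{equation}\label{eq:key}
 (\log\Lambda)^{1-\frac\alpha n}\,\|\chi_{B(x_0,r)}\|_\cpp
 \le C\,\|M_\alpha\|_{L^\pp\to L^\qq}\,\|\chi_{B(x_0,\Lambda r)}\|_\cpp ,
 \qquad \Lambda>1,
\end{equation}
which holds for every ball and follows directly from H\"older's inequality.
Since the same norm appears on both sides, \eqref{eq:key} can be iterated. It
follows that $\|\chi_{B(x_0,r)}\|_\cpp$ decays like a fixed power of $r$ at
every point $x_0$, which is impossible if $\cpp$ is unbounded.

\begin{remark}
The passage from a logarithmic gain to a power gain by iteration is classical;
it occurs, for instance, in the Lorentz--Shimogaki theorem
\cite[Chapter~3]{BS}. Power decay of norms of characteristic functions is also
a known consequence of the boundedness of $M_0$ on $L^\pp$ when
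$1<p_-\le p_+<\infty$; see Izuki \cite{Iz}. Our contribution is to obtain such
decay directly from the off-diagonal inequality, and to read off the bounds on
the exponent from it.
\end{remark}

The paper is arranged as follows. Section~\ref{sec:prelim} contains the
definitions and the textbook facts we need. In Section~\ref{sec:balls} we show
that decay of the norms of characteristic functions bounds the exponent. We
prove Theorems~\ref{thm:MK} and~\ref{thm:M} in Section~\ref{sec:max}, and
Theorems~\ref{thm:TK} and~\ref{thm:T} in Section~\ref{sec:sio}. In
Section~\ref{sec:sharp} we check that the power in \eqref{eq:quant} is optimal.

As for notation, $B(x,r)$ is the open ball of center $x$ and radius $r$, and
cubes have sides parallel to the axes. A prime denotes the conjugate exponent,
so that $1/p(x)+1/p'(x)=1$ and $(p')_+=(p_-)'$. By $X\lesssim Y$ we mean
$X\le CY$, where $C$ depends only on $n$, $\alpha$ and, in
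Section~\ref{sec:sio}, the constants $a$, $C_0$, $\delta$ of the kernel.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Variable Lebesgue Spaces}

\begin{definition}
For $\sd\in\Pp(\rn)$ let $\Omega_\infty=\{x:s(x)=\infty\}$, and set
\[
 \rho_\sd(f)=\int_{\rn\setminus\Omega_\infty}|f(x)|^{s(x)}\,dx
   +\|f\|_{L^\infty(\Omega_\infty)},\qquad
 \|f\|_\sd=\inf\{\lambda>0:\rho_\sd(f/\lambda)\le1\}.
\]
The space $L^\sd(\rn)$ consists of the measurable $f$ with $\|f\|_\sd<\infty$.
\end{definition}

It is clear from the definition that the norm is monotone in $|f|$, that it is
the usual norm when $\sd$ is constant, and that $\|\chi_E\|_\sd\le1+|E|$. We
also need H\"older's inequality and duality.

\begin{theorem}[{\cite[Theorem~2.26, Corollary~2.28, Theorem~2.34]{CUF}}]
\label{thm:holder}
Let $\sd,s_1(\cdot),s_2(\cdot)\in\Pp(\rn)$ satisfy
$1/\sd=1/s_1(\cdot)+1/s_2(\cdot)$. Then, with absolute constants,
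\begin{gather*}
 \int_\rn|fg|\,dx\lesssim\|f\|_\sd\|g\|_{s'(\cdot)},\qquad
 \|fg\|_\sd\lesssim\|f\|_{s_1(\cdot)}\|g\|_{s_2(\cdot)},\\
 \|g\|_{s'(\cdot)}\lesssim\sup_{\|f\|_\sd\le1}\int_\rn|fg|\,dx .
\end{gather*}
\end{theorem}

By \eqref{eq:q}, the first two inequalities give
\begin{equation}\label{eq:holder}
 \|fg\|_\pp\lesssim\|f\|_\qq\|g\|_{n/\alpha},\qquad
 \int_E|fg|\,dx\lesssim\|f\|_\qq\|g\|_{n/\alpha}\|\chi_E\|_\cpp .
\end{equation}
For a ball or cube $E$, let $\F(E)$ be the set of bounded functions $f\ge0$
that vanish outside $E$ and satisfy $\|f\|_\pp\le1$. The third inequality and
monotone convergence give
\begin{equation}\label{eq:dual}
 \|\chi_E\|_\cpp\lesssim\sup_{f\in\F(E)}\int f .
\end{equation}

\subsection{The Operators}

We write $T:L^\pp\to L^\qq$ if $\|Tf\|_\qq\le N\|f\|_\pp$, and
$T:L^\pp\to L^{\qq,\infty}$ if
\[
 \lambda\,\|\chi_{\{|Tf|>\lambda\}}\|_\qq\le N\|f\|_\pp,\qquad\lambda>0 .
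\]
In each case the least such $N$ is the norm of $T$. The strong inequality
implies the weak one, since $\lambda\chi_{\{|Tf|>\lambda\}}\le|Tf|$. We apply
these inequalities only to bounded functions of compact support.

\begin{definition}
The fractional maximal operator is
\[
 M_\alpha f(z)=\sup_Q|Q|^{\frac\alpha n-1}\int_Q|f(y)|\,dy ,
\]
where $Q$ runs over the cubes centered at $z$. Using uncentered cubes or balls
gives a pointwise comparable operator.
\end{definition}

\begin{definition}\label{def:czo}
A fractional CZO is an operator $T_\alpha$, bounded from $L^{p_0}$ to $L^{q_0}$
for some $1<p_0\le q_0<\infty$, such that for compactly supported
$f\in L^{p_0}$,
\[
 T_\alpha f(x)=\int_\rn K(x,y)f(y)\,dy\qquad\text{for a.e. }x\notin\supp f .
\]
The kernel satisfies $|K(x,y)|\le C_0|x-y|^{\alpha-n}$ and, for some $\delta>0$
and all $|h|<\frac12|x-y|$,
\begin{equation}\label{eq:smooth}
 |K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|
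 \le\frac{C_0|h|^\delta}{|x-y|^{n-\alpha+\delta}} .
\end{equation}
The kernel is non-degenerate if there are $a>0$ and a unit vector $u$ with
\begin{equation}\label{eq:nondeg}
 |K(x,y)|\ge a\,t^{\alpha-n}\qquad\text{whenever }x-y=\pm tu,\ t>0 .
\end{equation}
\end{definition}

\section{Norms of Characteristic Functions of Balls}\label{sec:balls}

All of our bounds on exponents come from the following lemma.

\begin{lemma}\label{lem:decay}
Let $\sd\in\Pp(\rn)$ and $\Lambda>1$. If
\[
 \|\chi_{B(x_0,r)}\|_\sd\le\tfrac12\|\chi_{B(x_0,\Lambda r)}\|_\sd
 \qquad\text{for all }x_0\in\rn,\ r>0,
\]
then $s_+\le n\log_2\Lambda$.
\end{lemma}

\begin{proof}
Fix $0<t<s_+$. Let $x_0$ be a point of density of the set $E=\{x:s(x)>t\}$,
and put $F_k=E\cap B(x_0,\Lambda^{-k})$. For large $k$ we have
$c\Lambda^{-kn}\le|F_k|\le1$, where $c=c(n)>0$.

Suppose that $0<\lambda<|F_k|^{1/t}$, so that $\lambda<1$. Then
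$\rho_\sd(\chi_{F_k}/\lambda)$ is at least $\lambda^{-1}>1$ if
$|F_k\cap\Omega_\infty|>0$, and at least $\lambda^{-t}|F_k|>1$ otherwise. Hence
$\|\chi_{F_k}\|_\sd\ge|F_k|^{1/t}$. Applying the hypothesis $k$ times, we get
\[
 (c\Lambda^{-kn})^{1/t}\le\|\chi_{F_k}\|_\sd
 \le\|\chi_{B(x_0,\Lambda^{-k})}\|_\sd\le2^{-k}\|\chi_{B(x_0,1)}\|_\sd .
\]
Take $k$-th roots and let $k\to\infty$. This gives $\Lambda^{-n/t}\le\frac12$,
that is, $t\le n\log_2\Lambda$.
\end{proof}

\section{Fractional Maximal Operators}\label{sec:max}

\begin{proof}[Proof of Theorem~\ref{thm:MK}]
Let $N$ be the weak type norm of $M_\alpha$, let $Q$ be a cube, and let
$f\in\F(Q)$. For $z\in Q$, the cube centered at $z$ with twice the side length
of $Q$ contains $Q$, so $M_\alpha f(z)\gtrsim|Q|^{\frac\alpha n-1}\int f$. The
weak type inequality gives
$|Q|^{\frac\alpha n-1}\|\chi_Q\|_\qq\int f\lesssim N$. Now take the supremum
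over $f$ and use \eqref{eq:dual}.
\end{proof}

When $p$ is constant, \eqref{eq:key} reads
$(\log\Lambda)^{1-\alpha/n}\le C\|M_\alpha\|\Lambda^{n/p'}$. This fails for
$p=1$ and large $\Lambda$, and the failure is the familiar logarithmic
divergence of $\int_{|z|>1}|z|^{-n}\,dz$. The same integral drives the proof
for variable exponents.

\begin{proof}[Proof of Theorem~\ref{thm:M}]
Let $N=\|M_\alpha\|_{L^\pp\to L^\qq}$. Fix $x_0\in\rn$, $r>0$ and $\Lambda>1$,
and define
\[
 A=\{z:r<|z-x_0|<\Lambda r\},\qquad g(z)=|z-x_0|^{-\alpha}\chi_A(z),\qquad
 L=\int_A\frac{dz}{|z-x_0|^n}.
\]
Then $L=c(n)\log\Lambda$ and $\|g\|_{n/\alpha}=L^{\alpha/n}$, also when
$\alpha=0$.

Let $f\in\F(B(x_0,r))$. For $z\in A$, the cube centered at $z$ with side length
$4|z-x_0|$ contains $B(x_0,r)$, and so
\begin{equation}\label{eq:tail}
 M_\alpha f(z)\gtrsim|z-x_0|^{\alpha-n}\int f .
\end{equation}
Multiply by $g(z)$, integrate, and apply \eqref{eq:holder}:
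\[
 L\int f\lesssim\int_{B(x_0,\Lambda r)}M_\alpha f(z)\,g(z)\,dz
 \lesssim N\,L^{\frac\alpha n}\,\|\chi_{B(x_0,\Lambda r)}\|_\cpp .
\]
By \eqref{eq:dual}, the supremum over $f$ yields \eqref{eq:key} with
$C=C(n,\alpha)$. Now choose $\Lambda$ so that
$(\log\Lambda)^{1-\alpha/n}=2CN$. Lemma~\ref{lem:decay} applies to $\cpp$ and
gives $(p')_+\le n\log_2\Lambda\lesssim N^{n/(n-\alpha)}$. This is
\eqref{eq:quant}, and in particular $p_->1$.
\end{proof}

\section{Fractional Singular Integral Operators}\label{sec:sio}

For singular integrals we replace the annulus by its intersection with a narrow
cone around $u$. The kernel estimate that allows this goes back to Stein
\cite[Chapter~V, \S4.6]{St}; compare \cite[Lemma~5.1]{CR}. For $v_0-w_0=\pm tu$,
$t>0$, set
\[
 \sigma(v_0,w_0)=|K(v_0,w_0)|/K(v_0,w_0).
\]
By \eqref{eq:smooth} and \eqref{eq:nondeg}, $\sigma$ is a continuous function of
modulus one. If $K$ is real, then $\sigma$ is its sign.

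\begin{lemma}\label{lem:kernel}
There is $\varepsilon\in(0,\frac14]$, depending only on $n,a,C_0,\delta$, such
that if $v_0-w_0=\pm tu$, $t>0$, $|v-v_0|\le\varepsilon t$ and
$|w-w_0|\le\varepsilon t$, then
\[
 \re\big(\sigma(v_0,w_0)K(v,w)\big)\ge\tfrac a2\,t^{\alpha-n}.
\]
\end{lemma}

\begin{proof}
Since $|v-w_0|\ge\frac34t$, we may apply \eqref{eq:smooth} in each variable:
\begin{align*}
 |K(v,w)-K(v_0,w_0)|&\le|K(v,w)-K(v,w_0)|+|K(v,w_0)-K(v_0,w_0)|\\
 &\le C_0(2^{n+\delta}+1)\,\varepsilon^\delta\,t^{\alpha-n}.
\end{align*}
For small $\varepsilon$ this is at most $\frac a2t^{\alpha-n}$, while
$\sigma(v_0,w_0)K(v_0,w_0)\ge at^{\alpha-n}$ by \eqref{eq:nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TK}]
Let $N$ be the weak type norm of $T_\alpha$. Given a cube $Q$, let
$t=\varepsilon^{-1}\operatorname{diam}Q$ and $P=Q+tu$. The closures of $P$ and
$Q$ are disjoint. Apply Lemma~\ref{lem:kernel} with $v_0$ and $w_0$ the centers
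of $P$ and $Q$. It shows that
$|T_\alpha f|\gtrsim|Q|^{\frac\alpha n-1}\int f$ a.e.\ on $P$ for every
$f\in\F(Q)$. The same holds with $P$ and $Q$ interchanged. By the weak type
inequality and \eqref{eq:dual},
\[
 \|\chi_Q\|_\cpp\|\chi_P\|_\qq\lesssim N|Q|^{1-\frac\alpha n},\qquad
 \|\chi_P\|_\cpp\|\chi_Q\|_\qq\lesssim N|Q|^{1-\frac\alpha n}.
\]
On the other hand, \eqref{eq:holder} with $f=g=\chi_P$ and $E=P$ gives
$|Q|^{1-\frac\alpha n}\lesssim\|\chi_P\|_\cpp\|\chi_P\|_\qq$. Multiplying the
two displayed inequalities, we conclude that
$\|\chi_Q\|_\cpp\|\chi_Q\|_\qq\lesssim N^2|Q|^{1-\frac\alpha n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Fix $x_0\in\rn$, $r>0$ and $\Lambda>1$. Write $B=B(x_0,r)$,
$B^*=B(x_0,\Lambda r/\varepsilon)$ and $z^*=x_0+|z-x_0|u$, and define
\[
 A=\big\{z:\ r/\varepsilon<|z-x_0|<\Lambda r/\varepsilon,\ \
 |z-z^*|<\varepsilon|z-x_0|\big\}\subset B^*.
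\]
As before, let $g(z)=|z-x_0|^{-\alpha}\chi_A(z)$ and
$L=\int_A|z-x_0|^{-n}\,dz$. The set $A$ is the intersection of an annulus with
an open cone of fixed aperture and vertex $x_0$. Hence
$L=c(n,\varepsilon)\log\Lambda$ with $c(n,\varepsilon)>0$, and again
$\|g\|_{n/\alpha}=L^{\alpha/n}$. For $y\in B$ and $z\in A$,
Lemma~\ref{lem:kernel} with $t=|z-x_0|$ gives
\begin{align}
 \re\big(\sigma(z^*,x_0)K(z,y)\big)&\ge\tfrac a2|z-x_0|^{\alpha-n},
   \label{eq:out}\\
 \re\big(\sigma(x_0,z^*)K(y,z)\big)&\ge\tfrac a2|z-x_0|^{\alpha-n}.
   \label{eq:in}
\end{align}
The closures of $A$ and $B$ are disjoint, so the kernel representation of
$T_\alpha$ is valid below.

\medskip

We first prove that $p_->1$. Let $N$ be the strong type norm of $T_\alpha$ and
let $f\in\F(B)$. By \eqref{eq:out},
$|T_\alpha f(z)|\ge\frac a2|z-x_0|^{\alpha-n}\int f$ for a.e.\ $z\in A$. This
takes the place of \eqref{eq:tail}, and \eqref{eq:holder} gives
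\[
 L\int f\lesssim\int_{B^*}|T_\alpha f(z)|\,g(z)\,dz
 \lesssim N\,L^{\frac\alpha n}\|\chi_{B^*}\|_\cpp .
\]
By \eqref{eq:dual},
$L^{1-\frac\alpha n}\|\chi_B\|_\cpp\lesssim N\|\chi_{B^*}\|_\cpp$. Thus for a
large $\Lambda$, independent of $x_0$ and $r$, we have
$\|\chi_B\|_\cpp\le\frac12\|\chi_{B^*}\|_\cpp$. Lemma~\ref{lem:decay}, with
$\Lambda/\varepsilon$ in place of $\Lambda$, shows that $(p')_+<\infty$, that
is, $p_->1$.

\medskip

To prove that $p_+<n/\alpha$, we apply the operator to $g$ itself, with a
suitable sign. Let $N$ now be the weak type norm of $T_\alpha$. Put
$h(z)=\sigma(x_0,z^*)g(z)$ on $A$ and $h=0$ elsewhere. By \eqref{eq:in},
$\re T_\alpha h(y)\ge\frac a2L$ for a.e.\ $y\in B$. The weak type inequality
with $\lambda=\frac a4L$ and \eqref{eq:holder} give
\[
 L\,\|\chi_B\|_\qq\lesssim N\|h\|_\pp=N\|\chi_{B^*}\,g\|_\pp
 \lesssim N\,L^{\frac\alpha n}\|\chi_{B^*}\|_\qq .
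\]
Once more we fix a large $\Lambda$ and apply Lemma~\ref{lem:decay}, this time
to $\qq$. We get $q_+<\infty$, which by \eqref{eq:q} means that
$p_+<n/\alpha$.
\end{proof}

\section{More on the Bound for \texorpdfstring{$p_-$}{p-}}\label{sec:sharp}

The power $n/(n-\alpha)$ in \eqref{eq:quant} cannot be lowered, even for
constant exponents. This follows from a known pointwise estimate, which was
used in the variable setting by Gorosito, Pradolini and Salinas \cite{GPS}.

\begin{example}
Let $1<p<n/\alpha$ be constant, and put $\theta=1-\alpha/n$ and
$s=(1-\alpha p/n)/\theta$. H\"older's inequality on each cube gives
\[
 M_\alpha f\le\|f\|_p^{\alpha p/n}\,M_0(|f|^s)^\theta .
\]
The exponent $m=q\theta=1+q/p'$ satisfies $sm=p$ and $m'=1+p'/q\le2p'$. By the
Hardy--Littlewood theorem, $\|M_0\|_{L^m\to L^m}\le C(n)m'$. Hence
$\|M_\alpha\|_{L^p\to L^q}\lesssim(p')^\theta$, and together with
\eqref{eq:quant} this shows that
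\[
 \|M_\alpha\|_{L^p\to L^q}^{\frac n{n-\alpha}}\lesssim p'
 \lesssim\|M_\alpha\|_{L^p\to L^q}^{\frac n{n-\alpha}} .
\]
\end{example}

\end{document}
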